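\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\text{\rm Ric}}
\newcommand{\area}{\text{\rm area}}
\newcommand{\sys}{\text{\rm sys}}

\begin{document}

\title{Least-area projective planes without Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Consider a closed, connected Riemannian three-manifold $(M,g)$, orientable or not, in which $\mathbb{RP}^2$ can be embedded. These assumptions are in force throughout. Write $\mathscr{F}$ for the collection of smoothly embedded projective planes in $M$, and put
\[\mathscr{A}(M,g) = \inf_{\Sigma \in \mathscr{F}} \area(\Sigma,g).\]
Let $R_g$ be the scalar curvature, and let $\sys(M,g)$ be the least length of a non-contractible loop.

We give a short proof of the following two theorems of Bray, Brendle, Eichmair, and Neves \cite{BBEN}.

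\begin{theorem}
\label{inequalities}
We have
\[\mathscr{A}(M,g) \, \inf_M R_g \leq 12\pi \qquad \text{and} \qquad \mathscr{A}(M,g) \geq \frac{2}{\pi} \, \sys(M,g)^2 > 0.\]
\end{theorem}

A round $\mathbb{RP}^3$ attains both bounds, and no other manifold attains the first:

\begin{theorem}
\label{rigidity}
If $\mathscr{A}(M,g) \, \inf_M R_g = 12\pi$, then $(M,g)$ is a round $\mathbb{RP}^3$ of some radius.
\end{theorem}

The proof of Theorem \ref{rigidity} in \cite{BBEN} (see also \cite{Brendle}) rests on short-time existence for the Ricci flow, a differential inequality for the Lipschitz function $\mathscr{A}(M,g(t))$, and the weak and strong parabolic maximum principles. The Ricci flow plays a similar role in the work of Marques and Neves \cite{Marques-Neves} on min-max spheres, and in the spectral version of Theorem \ref{rigidity} due to Kazaras and Sweeney \cite{Kazaras-Sweeney}. Some global argument is needed: there are non-round metrics on $\mathbb{RP}^3$ with $R_g \geq 6$ which are standard near a linear $\mathbb{RP}^2$ (see \cite{BMN}).

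We replace all of the parabolic theory by a single Poisson equation. The argument is shortest when applied to a stronger statement:

\begin{theorem}
\label{integral.rigidity}
If $R_g > 0$ and $\int_\Sigma R_g \, d\mu_g \geq 12\pi$ for every $\Sigma \in \mathscr{F}$, then $(M,g)$ is a round $\mathbb{RP}^3$ of some radius.
\end{theorem}

Theorem \ref{integral.rigidity} also settles the cases of spectral rigidity left open in \cite{Kazaras-Sweeney}, Remark 1.4; see Corollary \ref{spectral}.

Let us outline the proofs and indicate what is borrowed. For Theorem \ref{inequalities} we keep the plan of \cite{BBEN}. The lower bound comes from Pu's averaging argument \cite{Pu}, and the upper bound from Hersch's test functions \cite{Hersch} on a minimizer. Propositions \ref{injective}, \ref{pu}, and \ref{estimates} are condensed forms of these known arguments. The saving is in the construction of the minimizer. In \cite{BBEN}, the projective plane is followed through the $\gamma$-reductions and isotopies that occur inside the proof of the theorem of Meeks, Simon, and Yau \cite{MSY}. We use only the conclusion that a minimizing sequence concentrates on a smooth surface, and recognize $\mathbb{RP}^2$ by the torsion in its fundamental group. This conclusion is the only input beyond textbook material. Our tool, cutting along short curves and coning them off, is a standard one (cf. \cite{Gromov}).

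For Theorem \ref{integral.rigidity} we move the metric along a straight line, in the direction $u \, g - 2 \, \Ric_g / R_g$. A suitable choice of the function $u$ gives a pointwise identity, valid on all surfaces at once. Integrating it over a minimizer for the perturbed metric shows that $g$ is Einstein. We do not need to know how the minimizers or their areas depend on the metric. The idea of combining a deformation in the Ricci direction with a conformal change is classical for scalar-flat metrics. It goes back to Bourguignon (see \cite{Kazdan-Warner}), and was used by Schoen and Yau \cite{Schoen-Yau} in the positive mass theorem.

\section{Proof of Theorem \ref{inequalities}}

We begin with the lower bound. By uniformization, every Riemannian projective plane has a conformal double covering by the unit sphere $S^2 \subset \mathbb{R}^3$, with deck transformation $x \mapsto -x$. Integrals and gradients on $S^2$ refer to the round metric.

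\begin{proposition}
\label{injective}
For each $\Sigma \in \mathscr{F}$, the inclusion $\Sigma \to M$ is injective on $\pi_1$.
\end{proposition}

\textbf{Proof.}
Let $\gamma$ be a loop in $\Sigma$ which is contractible in $M$. Then $TM$ is orientable along $\gamma$. So is the normal bundle of $\Sigma$, because the mod $2$ intersection number of $\gamma$ with $\Sigma$ vanishes. Hence $T\Sigma$ is orientable along $\gamma$. In a projective plane, this forces $\gamma$ to be contractible. \\

\begin{proposition}
\label{pu}
If a smooth map $f: \mathbb{RP}^2 \to M$ is injective on $\pi_1$, then its area, counted with multiplicity, is at least $\frac{2}{\pi} \, \sys(M,g)^2$.
\end{proposition}

\textbf{Proof.}
Let $\hat{g}$ be any Riemannian metric on $\mathbb{RP}^2$ with $\hat{g} \geq f^* g$. Under a conformal double covering, $\hat{g}$ pulls back to $\varphi^2$ times the round metric, where $\varphi > 0$. Each half of a great circle projects to a non-contractible loop, so the integral of $\varphi$ over any great circle is at least $2 \, \sys(M,g)$. Averaging over great circles gives
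\[4 \, \sys(M,g)^2 \leq \Big ( \frac{1}{2} \int_{S^2} \varphi \Big )^2 \leq \pi \int_{S^2} \varphi^2 = 2\pi \, \area(\mathbb{RP}^2,\hat{g}).\]
Now let $\hat{g}$ decrease to $f^* g$. \\

Short loops in $M$ are contractible, so these two propositions yield $\mathscr{A}(M,g) \geq \frac{2}{\pi} \, \sys(M,g)^2 > 0$.

For the upper bound we use the following part of Theorem 1 in \cite{MSY}. \textit{Let $\Sigma_k$ be closed embedded surfaces in $M$, one-sided or two-sided, of bounded genus, whose areas converge to a positive number. Suppose that the area of $\Sigma_k$ exceeds the infimum in its isotopy class by an amount which tends to zero. Then there are disjoint, closed, connected, smoothly embedded surfaces $S_1,\hdots,S_m$ and positive integers $n_1,\hdots,n_m$ such that, along a subsequence,}
\begin{equation}
\label{limit}
\int_{\Sigma_k} \psi \, d\mu_g \to \sum_{j=1}^m n_j \int_{S_j} \psi \, d\mu_g \qquad \text{\it for all } \psi \in C^0(M).
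\end{equation}

\begin{proposition}
\label{existence}
The infimum $\mathscr{A}(M,g)$ is attained.
\end{proposition}

\textbf{Proof.}
Since $\mathscr{F}$ is invariant under isotopy, the result above applies to a minimizing sequence $\Sigma_k \in \mathscr{F}$. Taking $\psi = 1$ shows that each $S_j$ has area at most $\mathscr{A}(M,g)$. It suffices to show that some $\pi_1(S_j)$ has torsion, as $\mathbb{RP}^2$ is the only closed surface with this property.

Let $d$ be the distance from $S = \bigcup_j S_j$. Fix $\delta > 0$ such that $U = \{d < 3\delta\}$ is a tubular neighborhood of $S$. Taking $\psi = d$ in (\ref{limit}) shows that the area of $\Sigma_k \cap \{d \geq \delta\}$ tends to zero. By the coarea formula and Sard's theorem, there are numbers $r_k \in (\delta,2\delta)$ such that $\Sigma_k$ meets $\{d = r_k\}$ transversally, in a possibly empty family of circles of total length $\ell_k \to 0$.

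For large $k$ these circles are contractible in $M$. By Proposition \ref{injective}, each of them divides $\Sigma_k$ into a disk and a M\"obius band. Any two of the disks are nested or disjoint. Deleting the interiors of the maximal disks leaves a connected, non-orientable surface $P_k$, which lies in $\{d \leq r_k\}$ or in $\{d \geq r_k\}$.

Define $f_k: \Sigma_k \to M$ to be the inclusion on $P_k$, and map each deleted disk to the geodesic cone over its boundary circle, with vertex on that circle. The cones lie in $U$ for large $k$, and their total area is $O(\ell_k^2)$. Since $P_k$ contains a loop which generates $\pi_1(\Sigma_k)$, the map $f_k$ is injective on $\pi_1$. Reparametrizing near the circles and the vertices makes $f_k$ smooth, without changing its image, area, or homotopy class.

If $P_k \subset \{d \geq r_k\}$ for infinitely many $k$, then the areas of the corresponding maps $f_k$ tend to zero, contrary to Proposition \ref{pu}. Hence $f_k$ takes values in $U$ for large $k$. The injection $\mathbb{Z}_2 \to \pi_1(M)$ induced by $f_k$ therefore factors through the fundamental group of a component of $U$, which is $\pi_1(S_j)$ for some $j$. \\

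Given a surface $\Sigma$ in $M$, we write $\rho_g = \Ric_g(e_1,e_1) + \Ric_g(e_2,e_2)$, where $e_1,e_2$ is a $g$-orthonormal basis of the tangent plane to $\Sigma$.

\begin{proposition}
\label{estimates}
If $\Sigma$ has least area in $\mathscr{F}$, and $I\!I$ is its second fundamental form, then
\[\int_\Sigma (R_g + |I\!I|^2) \, d\mu_g \leq 12\pi \qquad \text{and} \qquad \int_\Sigma \rho_g \, d\mu_g \leq 8\pi.\]
\end{proposition}

\textbf{Proof.}
Let $\nu$ be a unit normal field along a conformal double covering $S^2 \to \Sigma$. It is either even or odd under $x \mapsto -x$. The function $q = \Ric_g(\nu,\nu) + |I\!I|^2$ descends to $\Sigma$. If $\eta$ is a smooth function on $S^2$ with the same parity as $\nu$, then $\eta \, \nu$ descends to a normal field on $\Sigma$. The second variation formula and the conformal invariance of the Dirichlet integral give
\[\int_\Sigma q \, \eta^2 \, d\mu_g \leq \frac{1}{2} \int_{S^2} |\nabla \eta|^2.\]
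In the even case, take $\eta = 1$. In the odd case, sum over $\eta = x_1,x_2,x_3$, using $\sum x_j^2 = 1$ and $\sum |\nabla x_j|^2 = 2$. Either way, $\int_\Sigma q \, d\mu_g \leq 4\pi$. Since $\Sigma$ is minimal, the Gauss equation shows that its curvature $K$ satisfies
\[R_g + |I\!I|^2 = 2K + 2q, \qquad \rho_g = 2K + q.\]
Both estimates now follow from $\int_\Sigma K \, d\mu_g = 2\pi$. \\

For the minimizer $\Sigma$ of Proposition \ref{existence}, we obtain $\mathscr{A}(M,g) \, \inf_M R_g \leq \int_\Sigma R_g \, d\mu_g \leq 12\pi$. This proves Theorem \ref{inequalities}.

\section{Proof of Theorems \ref{rigidity} and \ref{integral.rigidity}}

If $\mathscr{A}(M,g) \, \inf_M R_g = 12\pi$, then
\begin{equation}
\label{hypothesis}
R_g > 0 \qquad \text{and} \qquad \int_\Sigma R_g \, d\mu_g \geq 12\pi \quad \text{for all } \Sigma \in \mathscr{F}.
\end{equation}
It is therefore enough to prove Theorem \ref{integral.rigidity}. Recall that the derivative of the scalar curvature in the direction of a symmetric two-tensor $h$ is
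\[Lh = \text{\rm div} \, \text{\rm div} \, h - \Delta \, \text{\rm tr} \, h - \langle \Ric_g,h \rangle\]
(see \cite{Besse}, Theorem 1.174). In particular, $\int_M Lh = -\int_M \langle \Ric_g,h \rangle$, and $L(u \, g) = -2 \, \Delta u - R_g \, u$ for every smooth function $u$.

\begin{proposition}
\label{einstein}
A metric satisfying (\ref{hypothesis}) has constant sectional curvature.
\end{proposition}

\textbf{Proof.}
Put
\[B = -\frac{2 \, \Ric_g}{R_g}, \qquad a = \frac{2 \int_M |\Ric_g|^2 / R_g}{\int_M R_g}.\]
The function $LB - a \, R_g$ has integral zero, so there is a smooth function $u$ with
\[2 \, \Delta u = LB - a \, R_g.\]
For small $t > 0$, consider the metric $g_t = g + t \, (B + u \, g)$. Our choice of $u$ gives $L(B + u \, g) = (a-u) \, R_g$. Hence, along any surface in $M$,
\begin{align*}
R_{g_t} &= \big ( 1 + t \, (a-u) + O(t^2) \big ) \, R_g, \\
d\mu_{g_t} &= \big ( 1 + t \, (u - \rho_g/R_g) + O(t^2) \big ) \, d\mu_g, \\
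\rho_{g_t} &= \rho_g + O(t).
\end{align*}
The error terms are uniform over all surfaces. Indeed, $R_{g_t}$, $\rho_{g_t}$, and $d\mu_{g_t}/d\mu_g$ are smooth functions of $t$ and of the tangent plane, and the two-planes in $TM$ form a compact manifold. When we combine the three expansions, the terms involving $u$ and $\rho_g$ cancel:
\begin{equation}
\label{identity}
(R_{g_t} + t \, \rho_{g_t}) \, d\mu_{g_t} = \big ( 1 + at + O(t^2) \big ) \, R_g \, d\mu_g.
\end{equation}

Integrate (\ref{identity}) over a surface $\Sigma_t \in \mathscr{F}$ of least area with respect to $g_t$. Proposition \ref{estimates}, applied to $g_t$, bounds the left side from above, and (\ref{hypothesis}) bounds the right side from below. Thus
\[12\pi + 8\pi t \geq 12\pi \, (1 + at - Ct^2)\]
for all small $t > 0$, with $C$ independent of $t$. Letting $t \to 0$ gives $a \leq \frac{2}{3}$. Consequently,
\[\int_M \frac{|\Ric_g - \frac{1}{3} \, R_g \, g|^2}{R_g} = \Big ( \frac{a}{2} - \frac{1}{3} \Big ) \int_M R_g \leq 0.\]
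So $g$ is Einstein, which in dimension three means that it has constant sectional curvature. \\

The next proposition completes the proof of Theorems \ref{rigidity} and \ref{integral.rigidity}. As in \cite{BBEN}, the point is that any two great spheres in $S^3$ meet.

\begin{proposition}
If (\ref{hypothesis}) holds, then $(M,g)$ is a round $\mathbb{RP}^3$.
\end{proposition}

\textbf{Proof.}
Condition (\ref{hypothesis}) is invariant under scaling. By Proposition \ref{einstein}, we may assume that $(M,g)$ is the quotient of the unit sphere $S^3$ by a finite group $\Gamma \subset O(4)$ acting freely. Let $\Sigma$ have least area in $\mathscr{F}$. Comparing Proposition \ref{estimates} with (\ref{hypothesis}), we see that $\Sigma$ is totally geodesic and has area $2\pi$. Its preimage in $S^3$ is a disjoint union of great spheres, hence a single great sphere. Therefore $2\pi \, |\Gamma| = 4\pi$. An orthogonal involution without fixed points on $S^3$ is $-\text{\rm id}$, so $\Gamma = \{\pm \text{\rm id}\}$. \\

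We close with the spectral statement mentioned in the introduction. Kazaras and Sweeney \cite{Kazaras-Sweeney} proved the inequality below by minimizing the same weighted area, and they treated the case of equality for $\alpha \leq 2$.

\begin{corollary}
\label{spectral}
Let $0 \leq \alpha \leq 4$ and $\Lambda > 0$. Suppose that $-\alpha \, \Delta w + \frac{1}{2} \, R_g \, w \geq \Lambda w$ for some smooth function $w > 0$. Then $\Lambda \, \mathscr{A}(M,g) \leq 6\pi$, and equality implies that $(M,g)$ is a round $\mathbb{RP}^3$.
\end{corollary}

\textbf{Proof.}
The metric $\bar{g} = w^\alpha g$ satisfies
\begin{equation}
\label{conformal}
w^\alpha R_{\bar{g}} = R_g - 2\alpha \, \frac{\Delta w}{w} + \frac{\alpha(4-\alpha)}{2} \, |\nabla \log w|^2 \geq 2\Lambda.
\end{equation}
Hence $\int_\Sigma R_{\bar{g}} \, d\mu_{\bar{g}} \geq 2\Lambda \, \area(\Sigma,g) \geq 2\Lambda \, \mathscr{A}(M,g)$ for all $\Sigma \in \mathscr{F}$. The inequality follows from Propositions \ref{existence} and \ref{estimates}, applied to $\bar{g}$.

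If equality holds, then $(M,\bar{g})$ is a round $\mathbb{RP}^3$ by Theorem \ref{integral.rigidity}. Each of its linear projective planes satisfies $\int_\Sigma R_{\bar{g}} \, d\mu_{\bar{g}} = 12\pi$, so equality holds in (\ref{conformal}) along each of them. They cover $M$, and therefore $w^\alpha$ is constant. \\

\end{document}
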